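# The exact number of moments that identify a generic mixture from a convolution family

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that mixtures of $k\ge2$ gamma, inverse Gaussian or Gaussian distributions are rationally identifiable from their first $d$ moments if and only if $d\ge 3k$. The best previous bound was $3k+2$, and the value $3k$ had been conjectured. More generally, consider an analytic family with $n\ge2$ parameters that is closed under convolution powers and locally parametrized by its first $n$ moments. We show that exactly $(n+1)k$ moments are needed to identify almost every $k$-mixture. With one moment fewer, there is an open set of moment vectors each shared by at least $k!$ different mixtures with positive weights.

## 1. Introduction

A $k$-mixture from a two-parameter family has $3k-1$ parameters. Suppose that the moments are rational functions of the parameters, and consider the complexified map to the first $d$ moments. The model is *algebraically identifiable* if the general fibre over the image is finite. It is *rationally identifiable* if that fibre is a single point up to relabelling the components.

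### Previous results

- **Gaussian mixtures.** Algebraic identifiability from $3k-1$ moments is due to Améndola, Ranestad and Sturmfels [ARS]. Rational identifiability from $3k+2$ moments is due to Lindberg, Améndola and Rodriguez [LAR]. Every real Gaussian $k$-mixture is determined by $4k-2$ moments [MV].
- **Gamma and inverse Gaussian mixtures.** Henriksson, Ranestad, Seccia and Yu [HRSY] proved nondefectivity of the moment varieties, algebraic identifiability from $3k-1$ moments, and rational identifiability from $3k+2$ moments.
- **The equations with $3k-1$ moments.** Their solutions have been counted for small $k$. In the Gaussian case there are $9$ for $k=2$ (Pearson) and $225$ for $k=3$ [AFS]. See [HSY] for computations in the other two families.

Améndola, Faugère and Sturmfels conjectured that $3k$ moments give rational identifiability for Gaussians [AFS, Conjecture 15 of the arXiv version]. The same conjecture for the other two families appears in [HSY, HRSY]. The proofs in [ARS, HRSY] rely on Terracini's classification of defective surfaces, and [HRSY] asks for techniques that work in higher dimension.

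### New results

**Theorem 1.** *Consider $k$-mixtures, $k\geq 2$, of gamma, of inverse Gaussian, or of Gaussian distributions.*

1. *They are rationally identifiable from the first $d$ moments if and only if $d\ge3k$.*
2. *Almost every real mixture is determined, up to relabelling, by its first $3k$ moments.*
3. *For general values of the first $3k-1$ moments there are at least $1\cdot4\cdot7\cdots(3k-2)$ complex solutions, up to relabelling.*
4. *On a nonempty open set of real values of the first $3k-1$ moments, there are at least $\prod_{i=0}^{k-1}\lfloor(3i+2)/2\rfloor$ solutions, up to relabelling, that are probability mixtures with positive weights.*

For $k=2,3,4,5$ the last bound is $2,8,40,280$.

Theorem 1 is a special case of two results that hold in every dimension. Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$.

**Definition.** A *convolution family* of dimension $n\ge1$ over $\mathbb F$ consists of a connected open set $\Theta\subseteq\mathbb F^n$ and analytic functions $c_1,c_2,\ldots:\Theta\to\mathbb F$ with two properties.

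- **(A)** For each integer $t\ge1$ there is an analytic map $\Theta\to\Theta$, $\theta\mapsto\theta^{[t]}$, with $c_j(\theta^{[t]})=t\,c_j(\theta)$ for all $j$.
- **(B)** The Jacobian determinant of $(c_1,\dots,c_n)$ is not identically zero.

Its *moments* are defined by the formal identity
$$\sum_{r\ge0}m_r(\theta)\frac{z^r}{r!}=\exp\sum_{j\ge1}c_j(\theta)z^j .$$

Thus $\kappa_j=j!\,c_j$ are the cumulants. Condition (A) says that a sum of $t$ independent copies of a member is again a member. Condition (B) says that the first $n$ moments are local coordinates somewhere. Examples are listed in Section 5.

The components of a mixture may come from different families. A *mixture model* is a list of $k$ convolution families, with parameter spaces $\Theta_i$ of dimensions $n_i$. Put
$$N=\sum_{i=1}^k(n_i+1),\qquad \Omega=\mathbb F^k\times\Theta_1\times\dots\times\Theta_k .$$
Let $M_i:\Theta_i\to\mathbb F^{d+1}$ be the moment vector $(m_0,\dots,m_d)$ of the $i$th family, and define
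$$\Phi:\Omega\to\mathbb F^{d+1},\qquad \Phi(w,\theta)=\sum_{i=1}^k w_iM_i(\theta_i).$$
We do not normalize the weights, since their sum is the zeroth coordinate of $\Phi$.

**Theorem 2.** *Fix a mixture model.*

1. *For every $d$, the generic rank of $\Phi$ is $\min(N,d+1)$.*
2. *Let $d\ge N$. Let $\Phi':\Omega'\to\mathbb F^{d+1}$ belong to a mixture model with $N'\le N$, possibly the same one. Then almost every $(w,\theta)\in\Omega$ has the following property. If $\Phi'(w',\theta')=\Phi(w,\theta)$ for some $(w',\theta')\in\Omega'$, then $k'=k$ and, after relabelling, $w_i'=w_i$ and $M_i'(\theta_i')=M_i(\theta_i)$ for all $i$.*

*Part 2 also holds almost everywhere on the hyperplane $\sum w_i=1$.*

For a single algebraic family, part 1 says that the $k$th secant variety of its moment variety in $\mathbb P^d$ has the expected dimension $\min((n+1)k-1,d)$. This contains the nondefectivity theorems for univariate mixtures in [ARS, HRSY].

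**Theorem 3.** *Consider $k$-mixtures from one convolution family of dimension $n$, so that $N=(n+1)k$. Put*
$$p_{\mathbb C}=\prod_{i=0}^{k-1}\binom{(n+1)i+n-1}{n-1},\qquad 
p_{\mathbb R}=\prod_{i=0}^{k-1}\binom{\lfloor((n+1)i+n)/2\rfloor}{\lfloor n/2\rfloor}.$$
*There is a nonempty Euclidean open subset of $\mathbb F^{N-1}$ each point of which is the vector of the first $N-1$ moments of at least $p_{\mathbb F}$ mixtures, no two related by relabelling. Their weights are nonzero, sum to $1$, and are positive if $\mathbb F=\mathbb R$.*

For $n\ge2$ the $i$th factor of each product is at least $i+1$, so $p_{\mathbb F}\ge k!$. The bound $d\ge(n+1)k$ in Theorem 2 is therefore optimal for every convolution family with $n\ge2$ and every $k\ge2$. The restriction $n\ge2$ is needed, since $2k-1$ moments suffice for Poisson mixtures (see, for example, [GB]).

### Method

Theorem 2 rests on a degeneration suggested by the law of large numbers. It turns the tangency conditions into a Hermite interpolation problem and makes the relevant Hessians triangular in the limit (Section 2).

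The principle that isolated tangency implies identifiability is due to Chiantini and Ciliberto [CC1, CC2]. Testing it by a Hessian follows [COV]. Section 3 proves the analytic version that we need.

Theorem 3 is proved in Section 4 by placing the components at widely separated scales, in the spirit of tropical arguments such as [D], and computing a Brouwer degree. The proofs use only standard facts and no computer calculation.

**Notation.** By (B), every convolution family has a local analytic chart $u\mapsto\theta(u)$, defined on an open set $U\subseteq\mathbb F^n$, such that the functions $f_j(u)=c_j(\theta(u))$ satisfy
$$f_j(u)=u_j\qquad(1\le j\le n).\tag{1}$$
For each $t$, the map $u\mapsto\theta(u)^{[t]}$ is also a chart, because its composition with $(c_1,\dots,c_n)$ is $u\mapsto tu$.

## 2. The tangent hyperplane has nondegenerate contact

Fix a mixture model and take $d\geq N$. For $\theta\in\prod\Theta_i$, let $T(\theta)\subseteq\mathbb F^{d+1}$ be the span of the $N$ vectors
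$$M_i(\theta_i),\quad \partial_aM_i(\theta_i)\qquad(1\le i\le k,\ 1\le a\le n_i).\tag{2}$$
If all $w_i\ne0$, then $T(\theta)$ is the image of the differential of $\Phi$ at $(w,\theta)$.

Call $\theta$ *good* if it satisfies two conditions.

- **(G1)** The vectors (2), truncated to the coordinates $y_0,\dots,y_{N-1}$, form a basis of $\mathbb F^N$.
- **(G2)** Let $\ell_\theta=y_N+\sum_{r<N}q_ry_r$ be the unique linear form of this shape vanishing on $T(\theta)$. For every $i$, the critical point $\theta_i$ of $\ell_\theta\circ M_i$ has nonsingular Hessian.

**Proposition 4.** *The good points form an open set whose complement has measure zero.*

*Proof.* By Cramer's rule, goodness is the nonvanishing of one analytic function on the connected set $\prod\Theta_i$. It suffices to find one good point.

**Step 1: rescaling.** Let $D=d/dX$. For a sequence $c=(c_j)$, define a linear functional on $\mathbb F[X]$ by
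$$\mathbb E_c[q]=\Big(\exp\Big(\sum_jc_jD^j\Big)q\Big)(0).$$
Then $\mathbb E_c[X^r]=m_r$, so linear forms in the moments correspond to polynomials $q$. Moreover,
$$\frac{\partial}{\partial c_j}\mathbb E_c[q]=\mathbb E_c[D^jq],\qquad 
\mathbb E_c[q(\varepsilon X)]=\mathbb E_{(\varepsilon^jc_j)}[q].\tag{3}$$

Take a chart (1) for each family. In the $i$th chart choose a point $u^i$, in such a way that the first coordinates $\mu_i=u^i_1$ are pairwise distinct. Using the functions $f_j$ of the $i$th family, put
$$\mathbb E^\varepsilon_{i,u}=\mathbb E_{(\varepsilon^{j-1}f_j(u))_j}.$$
For $\varepsilon=1/t$, this functional sends $q$ to the expectation of $q(\varepsilon X)$ at the parameter $\theta_i(u)^{[t]}$. For $\varepsilon=0$ it sends $q$ to $q(u_1)$.

The substitution $q(X)\mapsto q(\varepsilon X)$ is invertible and preserves degrees. Nondegeneracy of a critical point does not depend on the chart. We may therefore test goodness of $(\theta_i(u^i)^{[t]})_i$ using the functionals $\mathbb E^\varepsilon_{i,u}$ and derivatives with respect to $u$. We let $\varepsilon=1/t\to0$. All polynomials below have degree at most $N$, so all sums are finite.

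**Step 2: condition (G1).** By (1) and (3), for $1\le a\le n_i$,
$$\varepsilon^{1-a}\,\partial_a\mathbb E^\varepsilon_{i,u}[q]
=\mathbb E^\varepsilon_{i,u}[D^aq]+\sum_{j>n_i}\varepsilon^{j-a}\,\partial_af_j(u)\,\mathbb E^\varepsilon_{i,u}[D^jq].\tag{4}$$
Hence at the points $u^i$, the $N$ functionals $\mathbb E^\varepsilon_{i,u}$ and $\varepsilon^{1-a}\partial_a\mathbb E^\varepsilon_{i,u}$ converge to
$$q\mapsto q^{(a)}(\mu_i)\qquad(1\le i\le k,\ 0\le a\le n_i).$$
By Hermite interpolation, these limits form a basis of the dual of the space of polynomials of degree less than $N$. So (G1) holds for small $\varepsilon$.

It also follows that the unique monic polynomial $q_\varepsilon$ of degree $N$ annihilated by the $N$ functionals converges to
$$q_*(X)=\prod_{i=1}^k(X-\mu_i)^{n_i+1}.$$

**Step 3: condition (G2).** Fix $i$, write $n=n_i$, and evaluate everything at $u=u^i$. Set
$$g_j=\varepsilon^{\,j-n-1}\,\mathbb E^\varepsilon_{i,u}[D^jq_\varepsilon]\qquad(j\ge1).$$
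Then
$$g_{n+1}\to\gamma:=q_*^{(n+1)}(\mu_i)\ne0,\qquad g_j\to0\quad(j>n+1).$$
For $a\le n$, the vanishing of (4) at $q_\varepsilon$ gives $g_a=-\sum_{j>n}(\partial_af_j)\,g_j$. So every $g_j$ is bounded.

Now differentiate twice, holding $q_\varepsilon$ fixed. By (3),
$$\varepsilon^{1-n}\,\partial_a\partial_b\mathbb E^\varepsilon_{i,u}[q_\varepsilon]
=\sum_{j,l\ge1}(\partial_af_j)(\partial_bf_l)\,g_{j+l}+\varepsilon\sum_{j\geq 1}(\partial_a\partial_bf_j)\,g_j .$$
The last term tends to zero. In the double sum, a term with $j>n$ or $l>n$ has $j+l>n+1$, so it also tends to zero. By (1), the remaining terms add up to $g_{a+b}$.

The rescaled Hessian is therefore $(g_{a+b})_{1\le a,b\le n}+o(1)$. Its entries are bounded, those on the antidiagonal tend to $\gamma$, and those below the antidiagonal tend to zero. Its determinant tends to $\pm\gamma^n\ne0$, which proves (G2) for small $\varepsilon$. ∎

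## 3. Proof of Theorem 2

Part 1 follows from (G1), which says that the first $N$ rows of the Jacobian of $\Phi$ are generically independent.

For part 2, let $\Omega^\circ\subseteq\Omega$ be the set where $\theta$ is good and all weights are nonzero. It is open, has null complement, and $\Phi$ is an immersion on it. Define $\Omega'^\circ$ and $T'$ in the same way for the second model.

**Step 1: removing null sets.** Let $\nu$ be the real dimension of $\Omega$. Put $Z=\Omega'$ if $N'<N$, and $Z=\Omega'\setminus\Omega'^\circ$ if $N'=N$. Since $\Phi'$ is locally Lipschitz, $\Phi'(Z)$ has $\nu$-dimensional Hausdorff measure zero. Since $\Phi$ is locally bi-Lipschitz on $\Omega^\circ$, the set $\Omega^\circ\cap\Phi^{-1}(\Phi'(Z))$ is null. Discard it. This settles the case $N'<N$, so assume $N'=N$.

Cover $\Omega'^\circ$ by countably many open sets $O$, each mapped isomorphically by $\Phi'$ onto a locally closed analytic submanifold. Put
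$$A_O=\Omega^\circ\cap\Phi^{-1}(\Phi'(O)).$$
In a small ball around any of its points, $A_O$ is the common zero set of finitely many analytic functions. It is therefore either the whole ball or null in that ball. Hence $A_O\setminus\operatorname{int}A_O$ is null. Discard these sets too.

Let $x\in\Omega^\circ$ be a remaining point, and suppose $\Phi'(x')=\Phi(x)$. Then $x'$ lies in some $O$, and $x\in\operatorname{int}A_O$. So near $x$ there is an analytic map
$$\sigma:(w,\theta)\mapsto(w',\theta')\in O,\qquad\sigma(x)=x',\qquad\Phi'\circ\sigma=\Phi .$$
Since $\Phi$ is an immersion and $N=N'$, the map $\sigma$ is a local isomorphism. Comparing the images of the differentials gives
$$T'(\theta'(w,\theta))=T(\theta).\tag{5}$$

**Step 2: $\theta'$ does not depend on $w$.** Fix $(w^0,\theta)$ near $x$, and let $\ell$ be the linear form in (G2) for the good point $\theta'(w^0,\theta)$. The right side of (5) does not involve $w$. So $\ell$ vanishes on $T'(\theta'(w,\theta))$ for all $w$ near $w^0$.

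Thus $\theta'_j(w,\theta)$ is a critical point of the fixed function $\ell\circ M'_j$. By (G2), the critical point $\theta'_j(w^0,\theta)$ is isolated. Therefore $\partial\theta'/\partial w=0$. The same argument applied to $\sigma^{-1}$ gives $\partial\theta/\partial w'=0$.

**Step 3: matching the components.** Differentiate $\Phi'=\Phi\circ\sigma^{-1}$ with respect to $w'_j$. By Step 2,
$$M'_j(\theta'_j)=\sum_ib_{ji}M_i(\theta_i),\qquad b_{ji}=\partial w_i/\partial w'_j.\tag{6}$$
We regard this as an identity of analytic functions of $(w,\theta)$ near $x$. Symmetrically, each $M_i(\theta_i)$ is a combination of the $M'_j(\theta'_j)$. Both lists are independent by (G1). So they span the same space $S$, we have $k=k'$, and the matrix $(b_{ji})$ is invertible.

At the point $x$, let $V_i\subseteq T(\theta)/S$ be spanned by the partial derivatives of $M_i$ at $\theta_i$. Let $V'_j$ be spanned by those of $M'_j$ at $\theta_j'$. By (G1) and (5), these spaces are nonzero and
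$$T(\theta)/S=\bigoplus_iV_i=\bigoplus_jV'_j.$$
Differentiate (6) with respect to the coordinates of $\theta_i$, and reduce modulo $S$. This gives $b_{ji}V_i\subseteq V'_j$.

A nonzero $V_i$ cannot lie in two different spaces $V'_j$. So each column of the invertible matrix $(b_{ji})$ has exactly one nonzero entry. After relabelling, (6) reads $M'_i(\theta'_i)=b_{ii}M_i(\theta_i)$. The zeroth coordinates give $b_{ii}=1$, and linear independence then gives $w'_i=w_i$.

Finally, the set where the conclusion fails is invariant under multiplying $w$ by a nonzero scalar. By Fubini's theorem, its intersection with the hyperplane $\sum w_i=1$ is null in that hyperplane. ∎

## 4. Proof of Theorem 3

Let $W=\mathbb C\setminus\{0\}$ if $\mathbb F=\mathbb C$, and $W=(0,\infty)$ if $\mathbb F=\mathbb R$. Call a preimage under a map between spaces of equal dimension *regular* if the Jacobian there is nonzero. We use a standard consequence of the inverse function theorem.

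**Persistence.** Suppose $G_t\to G$ in $C^1$ on compact sets, and $y$ has $p$ distinct regular preimages under $G$. Then for large $t$ it has $p$ regular preimages under $G_t$, converging to the given ones.

For $x\in\mathbb F^n$, define
$$P_x(z)=x_1z+\dots+x_nz^n,\qquad \exp P_x(z)=\sum_{r\ge0}h_r(x)z^r .$$
For $\rho>0$ write $\rho\cdot x=(\rho^jx_j)_j$, and put $|x|=\max_j|x_j|^{1/j}$. Then $h_r(\rho\cdot x)=\rho^rh_r(x)$ and $|\rho\cdot x|=\rho|x|$.

### 4.1. One component and $n+1$ consecutive coefficients

**Lemma 5.** *Let $s\ge0$ be an integer with $ns$ even, and put $L=s+n$. Consider*
$$\Psi_s:W\times(\mathbb F^n\setminus\{0\})\to\mathbb F^{n+1},\qquad \Psi_s(w,x)=w\,(h_s(x),\dots,h_L(x)).$$
*Some point has at least $\binom{L-1}{n-1}$ regular preimages if $\mathbb F=\mathbb C$, and at least $\binom{\lfloor L/2\rfloor}{\lfloor n/2\rfloor}$ if $\mathbb F=\mathbb R$.*

*Proof.* **Step 1: a homotopy.** For $0<\tau\le1$, write $(1-\tau P_x)^{-1/\tau}=\sum_r h^\tau_r(x)z^r$, and set $h_r^0=h_r$. For every $\tau\in[0,1]$, this series $G$ satisfies $(1-\tau P_x)G'=P_x'G$. Equivalently,
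$$r\,h^\tau_r=\sum_{j=1}^n\big(j+\tau(r-j)\big)\,x_j\,h^\tau_{r-j},\tag{7}$$
where $h_0^\tau=1$ and $h^\tau_r=0$ for $r<0$. So $h_r^\tau(x)$ is a polynomial in $(\tau,x)$, and $h^\tau_r(\rho\cdot x)=\rho^rh^\tau_r(x)$. Put $\Psi^\tau(w,x)=w(h^\tau_s,\dots,h^\tau_L)$.

If $x\ne0$, then no $n$ consecutive terms of $h_0^\tau,h_1^\tau,\dots$ all vanish. Otherwise (7) would make $G$ a polynomial, of some degree $e\ge0$. Let $l$ be the largest index with $x_l\ne0$. Then (7) at $r=e+l$ would read $0=(l+\tau e)x_lh^\tau_e$, which is false.

**Step 2: properness.** By Step 1, homogeneity, and compactness of $[0,1]\times\{|x|=1\}$, there is a constant $C$ such that for all $\tau$ and all $x\ne0$,
$$\max_{s\le r\le L}\frac{|h^\tau_r|}{|x|^r}\le C,\qquad
\max_{s\le r<L}\frac{|h^\tau_r|}{|x|^r}\ge\frac1C,\qquad
\max_{s<r\le L}\frac{|h^\tau_r|}{|x|^r}\ge\frac1C.\tag{8}$$
Write $y=(y_s,\dots,y_L)=\Psi^\tau(w,x)$, and let $\|y\|$ be the maximum norm. Then (8) gives
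$$|y_L|\le C^2|x|\,\|y\|\quad\text{if }|x|\le1,\qquad |y_s|\le C^2\|y\|/|x|\quad\text{if }|x|\ge1.$$

Let $y$ range over a small closed ball around $y^*=(1,0,\dots,0,-1)$. These inequalities bound $|x|$ away from $0$ and $\infty$, uniformly in $\tau$. By (8), the same holds for $|w|$. So all preimages of the ball under all $\Psi^\tau$ lie in one compact subset of the domain.

The Brouwer degree of $\Psi^\tau$ over the points of this ball is therefore defined and constant. By Sard's theorem the ball contains a regular value of $\Psi^0=\Psi_s$. Its number of preimages is at least the absolute value of the degree. It remains to compute the degree of $\Psi^1$ over $y^*$.

**Step 3: the preimages of $y^*$ for $\tau=1$.** Put $E=1-P_x$, so that $G=1/E$. The equation $\Psi^1(w,x)=y^*$ says that
$$1/E\equiv Q-z^L/w\pmod{z^{L+1}}$$
for a polynomial $Q$ of degree $s$ with leading coefficient $1/w$. Since $E(0)=1$ and $\deg EQ\le L$, this is equivalent to
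$$EQ=1+z^L/w.\tag{9}$$
So the preimages correspond to the pairs $(w,E)$ in which $E$ is a monic divisor of $z^L+w$ of degree $n$ with $E(0)=1$.

Over $\mathbb C$, write $w=-\xi^L$ and $E=\prod_{\omega\in I}(z-\xi\omega)$, where $I$ is a set of $n$ distinct $L$th roots of unity. For each $I$, the condition $E(0)=1$ leaves $n$ choices of $\xi$. Each pair $(w,E)$ arises from exactly $L$ pairs $(\xi,I)$. The number of preimages is
$$\frac nL\binom Ln=\binom{L-1}{n-1}.$$

Over $\mathbb R$, we have $w>0$ and all roots of $E$ have modulus $w^{1/L}$. This forces $w=1$. The polynomial $z^L+1$ is the product of $\lfloor L/2\rfloor$ distinct irreducible monic quadratics with constant term $1$, together with $z+1$ if $L$ is odd. Since $ns$ is even, $L$ is odd whenever $n$ is odd. The number of preimages is therefore $\binom{\lfloor L/2\rfloor}{\lfloor n/2\rfloor}$.

**Step 4: each preimage has local degree $+1$.** At a preimage, $\partial_w\Psi^1=y^*/w$, and Euler's identity gives
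$$\sum_jj\,x_j\,\partial_{x_j}\Psi^1=(s,0,\dots,0,-L).$$
Subtract $1/(Lw)$ times this vector from the column $\partial_w\Psi^1$. That column becomes $(n/(Lw),0,\dots,0)$. Hence the Jacobian determinant equals
$$\frac nL\,w^{n-1}J,\qquad J=\det\big(\partial h^1_{s+i}/\partial x_j\big)_{1\le i,j\le n}.$$

We have $\partial G/\partial x_j=z^j/E^2$, and $1/E\equiv Q\pmod{z^L}$. So $J$ is the determinant of the linear map sending a polynomial $A$ of degree less than $n$ to the coefficients of $z^s,\dots,z^{L-1}$ in $AQ/E$.

Since $E$ and $z^s$ are coprime, we can write uniquely
$$AQ=EB+z^sR,\qquad\deg B<s,\quad\deg R<n.$$
Then $AQ/E=B+z^sR/E$. Our linear map is thus the composition of $A\mapsto R$ with $R\mapsto R/E\bmod z^n$. The second map is unipotent. The first is multiplication by $z^{-s}Q$ in $\mathbb F[z]/(E)$. Therefore
$$J=\prod_{E(\zeta)=0}\zeta^{-s}Q(\zeta).$$
This is nonzero, because the right side of (9) has simple roots. Over $\mathbb C$ the local degree is then $+1$.

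Over $\mathbb R$, each conjugate pair of roots contributes a positive factor. A real root occurs only if $n$ is odd. In that case the root is $-1$, the integer $s$ is even, and $Q$ is a product of monic quadratics without real roots. So this factor is positive too, and $J>0$.

In both cases the degree equals the count in Step 3. ∎

### 4.2. Separating the scales

Let $N=(n+1)k$, and number the components $0,\dots,k-1$. Consider
$$H:W^k\times(\mathbb F^n)^k\to\mathbb F^N,\qquad H(w,x)=\Big(\sum_{i=0}^{k-1}w_ih_r(x^i)\Big)_{0\le r<N}.$$

**Lemma 6.** *Some point has $p_{\mathbb F}$ regular preimages under $H$, no two related by relabelling.*

*Proof.* Put
$$\varphi_i(r)=\sum_{l=1}^i\big(r-(n+1)l+\tfrac12\big)=ir+\varphi_i(0).$$
The $l$th summand is positive if $(n+1)l\le r$, and negative otherwise. So for $0\le r<N$, the function $i\mapsto\varphi_i(r)$ has its unique maximum at $i(r)=\lfloor r/(n+1)\rfloor$.

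For $\rho>1$, replace $(w_i,x^i)$ by $(\rho^{\varphi_i(0)}w_i,\ \rho^i\cdot x^i)$, and divide the $r$th coordinate of $H$ by $\rho^{\varphi_{i(r)}(r)}$. That coordinate becomes
$$\sum_i\rho^{\varphi_i(r)-\varphi_{i(r)}(r)}\,w_ih_r(x^i).$$
As $\rho\to\infty$, only the term $i=i(r)$ survives. So on the set where all $x^i\neq0$, the rescaled map converges in $C^1$ on compact sets to
$$\Psi_0\times\Psi_{n+1}\times\dots\times\Psi_{(n+1)(k-1)}.$$

Lemma 5 applies to each factor, since $n(n+1)i$ is even. The product thus has a value with $p_{\mathbb F}$ regular preimages, and these persist for large $\rho$. Undo the rescaling. In each resulting solution the sizes $|\rho^i\cdot x^i|=\rho^i|x^i|$ increase strictly with $i$ when $\rho$ is large. So no two solutions are related by relabelling. ∎

### 4.3. Transfer to an arbitrary convolution family

Take a chart (1) and a point $u^0\in U$. For $x$ in a compact subset of $\mathbb F^n$ and a large integer $t$, define
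$$u_t(x)=u^0+(t^{\,j-n-1}x_j)_{1\le j\le n}\in U,\qquad \vartheta_t(x)=\theta(u_t(x))^{[t^{n+1}]}\in\Theta.$$
The map $\vartheta_t$ is injective and has invertible differential.

Identify a moment vector $(m_0,\dots,m_{N-1})$ with $\sum m_rz^r/r!\in\mathbb F[z]/(z^N)$. Define an invertible linear map of this space by
$$\Lambda_t(G)(z)=G(z/t)\,\exp\Big(-\sum_jt^{\,n+1-j}f_j(u^0)z^j\Big).$$
It sends the moment vector of $\vartheta_t(x)$ to
$$\exp\sum_jt^{\,n+1-j}\big(f_j(u_t(x))-f_j(u^0)\big)z^j .$$
For $j\le n$, the coefficient of $z^j$ in the exponent is exactly $x_j$. For $j>n$, that coefficient and its first derivatives in $x$ are $O(1/t)$. Indeed, $t^{n+1-j}\le1$, while $u_t-u^0$ and its derivatives are $O(1/t)$.

Taking $d=N-1$, we conclude that
$$\Lambda_t\,\Phi\big(w,\vartheta_t(x^0),\dots,\vartheta_t(x^{k-1})\big)\longrightarrow H(w,x)$$
in $C^1$ on compact sets. By Lemma 6 and persistence, some point has $p_{\mathbb F}$ regular preimages under $\Phi$ in $W^k\times\Theta^k$, no two related by relabelling. By the inverse function theorem, the same holds on a nonempty open subset of $\mathbb F^N$.

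Choose a point of this subset with $y_0\ne0$. In the real case $y_0=\sum w_i>0$ automatically. Dividing all weights by $y_0$ gives such an open set meeting the hyperplane $y_0=1$. This proves Theorem 3. ∎

## 5. Proof of Theorem 1 and further examples

*Proof of Theorem 1.* The three families have the following cumulants and convolution powers.

| Family | Cumulants | $\theta^{[t]}$ | Complex parameter space |
|---|---|---|---|
| Gaussian $(\mu,v)$ | $\mu,\ v,\ 0,\ 0,\dots$ | $(t\mu,tv)$ | $\mathbb C^2$ |
| gamma $(\alpha,\beta)$ | $\kappa_j=(j-1)!\,\alpha\beta^j$ | $(t\alpha,\beta)$ | $\mathbb C^2$ |
| inverse Gaussian $(\mu,\lambda)$ | $\kappa_j=(2j-3)!!\,\mu^{2j-1}\lambda^{1-j}$ | $(t\mu,t^2\lambda)$ | $\mathbb C\times\mathbb C^*$ |

When $\kappa_1\kappa_2\ne0$, the parameters are recovered as $(\kappa_1,\kappa_2)$, $(\kappa_1^2/\kappa_2,\ \kappa_2/\kappa_1)$ and $(\kappa_1,\ \kappa_1^3/\kappa_2)$, respectively. So each is a convolution family of dimension $2$, both over $\mathbb C$ and on its usual real parameter space. A general member is determined by its first two moments.

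Part 2 is now Theorem 2 over $\mathbb R$, and part 4 is Theorem 3 over $\mathbb R$. Part 3 is Theorem 3 over $\mathbb C$, because a nonempty Euclidean open set is Zariski dense.

For part 1, let $d\ge3k$. The set of complex parameters whose fibre is larger than their relabelling orbit is constructible, by Chevalley's theorem. It has measure zero by Theorem 2, so it lies in a proper algebraic subset. The image of that subset has dimension less than $3k-1$, while the whole image has dimension $3k-1$. This proves rational identifiability.

For $d=3k-1$, rational identifiability fails by part 3. For smaller $d$, it fails by dimension. ∎

Theorem 2 also allows the family of each component to be unknown.

**Corollary 7.** *Consider real mixtures with at most $k$ components, each of which may be Gaussian, gamma or inverse Gaussian. Almost every mixture with $k$ components is determined within this class by its first $3k$ moments, including the family of each component.*

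*Proof.* Apply Theorem 2 to each of the finitely many pairs of models. This determines the weights and the first three moments of each component. The ratio $\kappa_1\kappa_3/\kappa_2^2$ equals $0$, $2$ and $3$ in the three families, so it determines the family. ∎

**Corollary 8.** *For each family below and each $k\ge2$, almost every $k$-mixture is determined by its first $d$ moments if and only if $d\ge(n+1)k$.*

| Family | Cumulant generating function | $n$ | Moments needed |
|---|---|---|---|
| negative binomial | $-\alpha\log(1-\beta(e^z-1))$ | 2 | $3k$ |
| shifted gamma (Pearson III) | $\mu z-\alpha\log(1-\beta z)$ | 3 | $4k$ |
| compound Poisson–gamma (Tweedie) | $\lambda((1-\beta z)^{-\alpha}-1)$ | 3 | $4k$ |
| normal-inverse Gaussian | $\mu z+\delta\big(\gamma-\sqrt{\gamma^2-2bz-z^2}\big)$ | 4 | $5k$ |
| compound Poisson with jumps in $\{1,\dots,n\}$ | $\sum_{l=1}^n\lambda_l(e^{lz}-1)$ | $n\ge2$ | $(n+1)k$ |

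Here $\mu$ and $b$ are real, and all other parameters are positive.

*Proof.* Condition (A) is clear from the formulas. In each case the first $n$ cumulants determine the parameters. For the last family this is a Vandermonde system. For the others, the following ratios determine the parameters that enter nonlinearly, and $\kappa_1,\kappa_2$ then give the rest.

- Negative binomial: $\kappa_2/\kappa_1=1+\beta$.
- Shifted gamma: $\kappa_3/\kappa_2=2\beta$.
- Compound Poisson–gamma: $\kappa_2/\kappa_1=\beta(\alpha+1)$ and $\kappa_3/\kappa_2=\beta(\alpha+2)$.
- Normal-inverse Gaussian: $\kappa_3/\kappa_2=3b/\gamma^2$ and $\kappa_4/\kappa_2=3/\gamma^2+15b^2/\gamma^4$.

By the constant rank theorem, injectivity of $(\kappa_1,\dots,\kappa_n)$ implies (B). Now apply Theorems 2 and 3. ∎

The uniqueness statements in this paper are generic, and special mixtures may need more moments. Theorem 3 gives lower bounds only, and we do not determine the exact number of solutions with $(n+1)k-1$ moments.
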